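\documentclass[11pt,a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Rem}[Th]{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\al{\alpha}
\def\vp{\varphi}
\def\Lm{\Lambda}
\def\w{\wedge}
\def\ft{\mathfrak{t}}
\def\fs{\mathfrak{s}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Hol}{Hol}

\begin{document}

\title[Complete toric $Spin(7)$-manifolds]{Volume growth and multi-moment maps of complete toric $Spin(7)$-manifolds}
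\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A toric $Spin(7)$-manifold is described locally by a Gibbons-Hawking type ansatz over an open set of $\R^4$. We prove global theorems about the complete ones, with no hypothesis on the curvature or on the topological type. The volume growth is always at least quartic, and it is exactly quartic if and only if the orbits are bounded. In that case the multi-moment map is a homeomorphism from the orbit space onto $\R^4$, the tangent cone at infinity is $\R^4$, and the restricted holonomy group is $Spin(7)$, $G_2$, $SU(3)$, $SU(2)$ or trivial according as $b_1=0,1,2,3$ or $4$. We deduce a Bernstein theorem: an entire solution of the toric equations whose metric is complete is constant. The corresponding results hold for toric $G_2$-manifolds. The starting point is a scale invariant estimate valid for any torus action on a complete $Spin(7)$-manifold.
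\end{abstract}

\maketitle

\section{Introduction}

The groups $G_2$ and $Spin(7)$ are the two exceptional entries in Berger's list of holonomy groups \cite{Berger}. Since the first complete examples of Bryant and Salamon \cite{BS}, symmetry has been the main tool for studying them on non-compact manifolds. The model is the Gibbons-Hawking ansatz, which describes a hyperK\"ahler $4$-manifold with a circle action by a positive harmonic function on a domain in $\R^3$. In that setting completeness has strong consequences: the moment map identifies the orbit space with the whole of $\R^3$, and the metrics can be listed \cite{Bielawski, Swann}. The list contains the multi-Taub-NUT spaces and the manifolds of infinite topological type of \cite{AKL}.

For $Spin(7)$-manifolds the analogous equations for a circle quotient were studied by Fowdar \cite{Fowdar} and Foscolo \cite{Foscolo}. Madsen and Swann \cite{MSG2, MS} introduced toric $G_2$- and $Spin(7)$-manifolds, which carry actions of $T^3$ and $T^4$ respectively. They showed that the multi-moment map is a \textit{local} homeomorphism from the orbit space to $\R^4$, and that the metric is determined by a matrix of functions satisfying a non-linear elliptic system. Complete toric examples with full holonomy are known in both cases, see \cite{BS, FHN} and \cite{Cavalleri}. However, the proofs in dimension four rely on conformal flatness of the quotient and on linearity of the equation, and neither is available here. In this article we show that comparison geometry can take their place, and obtain global results for complete toric manifolds with exceptional holonomy. The article is organised as follows.

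In section $2$ we recall the local theory of \cite{MS} and state the facts about non-negative Ricci curvature that we use.

In section $3$ we consider an arbitrary torus action on a complete $Spin(7)$-manifold. For a circle, \cite{Fowdar} shows that the $\Lm^2_7$-component of the curvature of the bundle determines the derivative of the length of the fibres. We extend this to every rank and deduce Proposition \ref{comparison}: on any geodesic ball, of any radius, the metrics on the orbits are controlled by a single flat metric.

In section $4$ we prove that every complete toric $Spin(7)$-manifold satisfies
\[\vol D_R(p)\ \geq\ c\,R^4\sup_{x\in D_R(p)}\vol(T^4\cdot x)\]
for large geodesic balls $D_R(p)$, see Theorem \ref{growth}. Hence quartic growth is the least possible, and it forces the orbits to be bounded. Manifolds of quartic growth are thus the exceptional counterparts of the multi-Taub-NUT spaces.

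In section $5$ we determine the structure of these manifolds, see Theorem \ref{main}. The orbit space is $\R^4$, and the fundamental group and the restricted holonomy group can be read off from the graph of singular orbits. In particular the holonomy is $Spin(7)$ if and only if the fundamental group is finite. The curvature decays faster than quadratically away from the graph. The proof builds on the theorem of Cheeger, Colding and Minicozzi \cite{CCM} that harmonic functions of linear growth split the tangent cones at infinity.

In the last section we deduce the Bernstein theorem and the results for $G_2$-manifolds, and discuss examples. We do not construct new metrics, and we do not prove that the graph determines the metric. We also do not know whether the multi-moment map is a global homeomorphism when the volume growth is faster than quartic, as it is for the examples with full holonomy cited above.

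\section{Preliminaries}

Throughout, $(N^8,\Phi)$ is a connected complete $Spin(7)$-manifold, so $\Phi$ is parallel and its metric $g$ is Ricci-flat. We write $D_R(p)$ for geodesic balls, $\av_D$ for the average over $D$, and $\Delta=\mathrm{tr}\,\nabla^2$. The volume of the unit ball in $\R^n$ is $\omega_n$.

There is a splitting $\Lm^2=\Lm^2_7\oplus\Lm^2_{21}$ with $\Lm^2_{21}\cong\mathfrak{spin}(7)$. In an orthonormal basis $e_c$, the forms $\al\in\Lm^2_{21}$ satisfy
\begin{equation}\label{21}
\al(u,v)=\pm\frac12\sum_{c,d}\Phi(u,v,e_c,e_d)\,\al(e_c,e_d),
\end{equation}
where the sign depends on conventions and will play no role. If a Killing field $X$ preserves $\Phi$ then $\nabla X\in\Lm^2_{21}$. The restricted holonomy group $\Hol^0(g)$ is one of
\begin{equation}\label{list}
\{1\},\quad SU(2),\quad SU(3),\quad G_2,\quad SU(2)\times SU(2),\quad Sp(2),\quad SU(4),\quad Spin(7),
\end{equation}
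see \cite[Section 10.5]{Joyce}. The first four groups fix subspaces of $\R^8$ of dimensions $8,4,2,1$, and the others fix no vector. The next three groups lie in $SU(4)$ and so fix a non-zero element of $\Lm^2_7$.

Let a torus $T=\ft/\Lm$ act effectively on $N$ preserving $\Phi$. We identify elements of $\ft$ with Killing fields, and define a family $B$ of quadratic forms on $\ft$ by
\[B(X,Y)=g(X,Y).\]
Let $N^\circ$ be the set where $B$ is positive definite. Its complement is a locally finite union of submanifolds of codimension at least two. We say that the action has \textit{bounded orbits} if every $X\in\ft$ has bounded length.

\begin{Def}[\cite{MS}]
$N$ is \textit{toric} if $\dim T=4$ and there is an invariant map $\nu:N\to\Lm^3\ft^*$, the \textit{multi-moment map}, with $d\nu(X\w Y\w Z)=\Phi(X,Y,Z,\cdot)$.
\end{Def}

The forms $\Phi(X,Y,Z,\cdot)$ are closed, so if $b_1(N)=0$ then every effective $T^4$-action preserving $\Phi$ is toric. A basis of $\ft$ identifies $\Lm^3\ft^*$ with $\R^4$ and $B$ with a matrix. We set $V=B^{-1}$.

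\begin{Th}[{\cite[Sections 2--4]{MS}}]\label{local}
Let $N$ be toric.
\begin{enumerate}
\item The stabilisers are connected, of dimension at most two. The set $N\setminus N^\circ$ has codimension at least four. A circle stabiliser acts on the normal space $\C^2$ of its fixed set with weights $(1,-1)$.
\item $\nu$ induces a local homeomorphism $N/T\to\R^4$, which is a local diffeomorphism on $N^\circ/T$. The image of $N\setminus N^\circ$ is locally a trivalent graph with straight edges, whose primitive directions sum to zero at each vertex. The edges correspond to the circle stabilisers.
\item On $N^\circ$ we have $g=\theta^tB\,\theta+d\nu^t\adj(V)\,d\nu$, where $\theta$ is a connection form.
\end{enumerate}
\end{Th}

In particular
\begin{equation}\label{gram}
\langle d\nu_i,d\nu_j\rangle=\adj(B)_{ij}\qquad\text{and}\qquad d\vol_g=\det V\ d^4\nu\ d^4\theta,
\end{equation}
where $d^4\theta$ is the Haar measure determined by the basis of $\ft$.

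We shall use the following facts about complete $n$-manifolds with non-negative Ricci curvature, together with Bishop-Gromov volume comparison. The constants $C$ depend only on $n$.

\begin{enumerate}
\item[(R1)] A subharmonic function $u\geq0$ on $D_R$ satisfies $\sup_{D_{R/2}}u\leq C\av_{D_R}u$ \cite{LS}. A harmonic function on $D_R$ satisfies $\sup_{D_{R/2}}|\nabla u|\leq CR^{-1}\sup_{D_R}|u|$ \cite{CY}.
\item[(R2)] For a measurable $h\geq0$, the average over $(x,y)\in D_R\times D_R$ of the integral of $h$ along a minimising geodesic from $x$ to $y$ is at most $CR\av_{D_{2R}}h$ \cite{CC}.
\item[(R3)] A bounded subharmonic function satisfies $\av_{D_R(p)}u\to\sup u$ as $R\to\infty$ \cite{PLi}.
\item[(R4)] Let $(M_i,x_i)$ converge to $(Z,z)$ in the pointed Gromov-Hausdorff sense. Call a sequence of $\R^k$-valued maps $h_i$ \textit{almost orthonormal} on a ball if the average of $|\langle dh_i^a,dh_i^b\rangle-\delta_{ab}|$ over it tends to $0$. Then the following hold \cite{CC, CCM}, see also \cite[Section 1]{CN}.
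\begin{enumerate}
\item If $Z$ contains a line then it splits off a factor $\R$ along that line.
\item If $h_i:M_i\to\R^k$ are harmonic, uniformly Lipschitz, zero at $x_i$ and almost orthonormal on every $D_L(x_i)$, then $Z=\R^k\times Y$ and a subsequence of $h_i$ converges to the projection.
\item If $Z=\R^k\times Y$ then for each $L$ there are harmonic maps $D_L(x_i)\to\R^k$ which converge uniformly to the projection and are almost orthonormal on $D_{L/2}(x_i)$.
\end{enumerate}
\item[(R5)] For each $\eta>0$ there is $\epsilon>0$ with the following property \cite{And1}. If $D_\rho(x)$ is a Ricci-flat ball with compact closure, in a possibly incomplete manifold, and has volume at least $(1-\epsilon)\omega_n\rho^n$, then $|\mathrm{Rm}|(x)\leq\eta\rho^{-2}$.
\end{enumerate}

\section{Torus quotients}\label{torus}

In this section $T$ has arbitrary rank. For $X_i\in\ft$ we write $\al_i=\nabla X_i$, viewed either as a skew endomorphism or as a $2$-form. Since the $X_i$ commute, $\al_iX_j=\al_jX_i$. Thus $\langle\al_iX_j,X_l\rangle$ is symmetric in $i,j$ and skew in $j,l$, so it vanishes. Using also that $g$ is Ricci-flat we get
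\begin{equation}\label{basic}
\al_iX_j\perp\ft,\qquad\nabla B_{ij}=-2\al_iX_j,\qquad\Delta B_{ij}=2\langle\al_i,\al_j\rangle,
\end{equation}
with the Hilbert-Schmidt inner product in the last formula.

\begin{Lemma}\label{harm}
If $N$ is toric then $\nu$ is harmonic.
\end{Lemma}
\begin{proof}
The divergence of $\Phi(X,Y,Z,\cdot)$ is the cyclic sum of $\sum_a\Phi(\nabla_{e_a}X,Y,Z,e_a)$. By (\ref{21}) this term is a multiple of $\langle\nabla_YX,Z\rangle$, which is zero by (\ref{basic}).
\end{proof}

The next lemma says that the mean curvature of the orbits is a component of the curvature of the torus bundle. For a circle this is the equation for $(d\eta)^2_7$ in \cite[Section 3.1]{Fowdar}.

\begin{Lemma}\label{kato}
Let $\fs\subset\ft$ be a subspace and $f=\frac12\log\det(B|_\fs)$. At a point where $f$ is finite, let $X_1,\dots,X_k$ be a basis of $\fs$ which is orthonormal at that point, and let $P$ be the projection onto the orthogonal complement of their span. Then
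\[\Delta f=\sum_{i=1}^k|P\al_iP|^2\qquad\text{and}\qquad|\nabla f|^2\leq C\Delta f,\]
where $C$ is a universal constant.
\end{Lemma}
\begin{proof}
By (\ref{basic}), with indices running from $1$ to $k$,
\[\Delta f=\frac12\sum_i\Delta B_{ii}-\frac12\sum_{i,j}|\nabla B_{ij}|^2=\sum_i|\al_i|^2-2\sum_{i,j}|\al_iX_j|^2=\sum_i|P\al_iP|^2.\]
Moreover $\nabla f=-\sum_i\al_iX_i$, which lies in the image of $P$. Let $e_c$ be an orthonormal basis of that image and let $n$ be a vector in it. As $\al_i(X_j,X_l)=0$, identity (\ref{21}) gives
\[\pm\sum_i\al_i(X_i,n)=\sum_{i,j,d}\Phi(X_i,n,X_j,e_d)\,\al_i(X_j,e_d)+\frac12\sum_{i,c,d}\Phi(X_i,n,e_c,e_d)\,\al_i(e_c,e_d).\]
In the first sum on the right, one factor is skew in $i,j$ and the other is symmetric, so the sum vanishes. The second sum involves only the $P\al_iP$.
\end{proof}

Let $\chi$ be a Lipschitz function with compact support in $N^\circ$. Integrating by parts and using the lemma,
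\[\int\chi^2\Delta f=-2\int\chi\langle\nabla\chi,\nabla f\rangle\leq C\Big(\int\chi^2\Delta f\Big)^{1/2}\Big(\i��t|\na�̲la\chi|^2\Big)^{1/2}.\]
The set $N\setminus N^\circ$ has zero capacity and $\Delta f\geq0$. So Fatou's lemma gives
\begin{equation}\label{cacc}
\int_{N^\circ}\chi^2\Delta f\leq C\int_N|\nabla\chi|^2
\end{equation}
for every Lipschitz $\chi$ with compact support in $N$.

\begin{Cor}
If $\vol D_R(p)=O(R^2)$ then every $X\in\ft$ is parallel.
\end{Cor}
\begin{proof}
Logarithmic cut-off functions make the right hand side of (\ref{cacc}) tend to zero. Taking $\fs=\R X$ we find that $|X|$ is constant, and then $\nabla X=0$ by (\ref{basic}).
\end{proof}

We give the space of inner products on $\ft$ its standard $GL(\ft)$-invariant metric. The derivative of the map $B$ from $N^\circ$ to this space has norm $|dB|^2=\sum_{i,j}|\nabla B_{ij}|^2$, computed in a basis which is orthonormal at the given point. For an inner product $b$ we write $\det_bB$ for the determinant of $B$ in a $b$-orthonormal basis.

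\begin{Prop}\label{comparison}
There is a universal constant $C$ such that every geodesic ball $D_R$ in $N$ satisfies
\begin{equation}\label{energy}
\av_{D_R}|dB|^2\leq CR^{-2}.
\end{equation}
Moreover there is an inner product $b$ on $\ft$, depending on the ball, such that
\begin{equation}\label{bmo}
B\leq Cb\ \text{ on }D_R\qquad\text{and}\qquad\av_{D_R}|\log\textstyle\det_bB|\leq C.
\end{equation}
\end{Prop}
\begin{proof}
Fix a complete flag $\fs_1\subset\fs_2\subset\dots\subset\ft$. Let $f_k$ and $P_k$ be the functions and projections given by Lemma \ref{kato}, and put $f_0=0$. At $x\in N^\circ$ choose a $B(x)$-orthonormal basis $X_i$ adapted to the flag. If $i<j$ then $X_j$ and $\al_iX_j$ both lie in the image of $P_i$, so
\[|\nabla B_{ij}|^2=4|\al_iX_j|^2\leq4|P_i\al_iP_i|^2\leq4\Delta f_i.\]
Also $\nabla B_{ii}=2\nabla(f_i-f_{i-1})$ at $x$. Hence $|dB|^2\leq C\sum_k\Delta f_k$. Now (\ref{energy}) follows from (\ref{cacc}) and volume doubling.

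For almost every pair of points the minimising geodesic between them stays in $N^\circ$. By (R2) and (\ref{energy}) there is therefore a point $y\in N^\circ$ such that $b=B(y)$ satisfies
\[\av_{D_{2R}}\dist(B,b)\leq C.\]
This gives the second estimate in (\ref{bmo}). It also gives $\av_{D_{2R}}\big|\log|X|\big|\leq C$ for every $X$ with $b(X,X)=1$. By Lemma \ref{kato} the function $\max(\log|X|,0)$ is subharmonic on $N$, so it is bounded by $C$ on $D_R$ by (R1). This is the first estimate.
\end{proof}

\section{Volume growth}

From now on $N$ is toric. We fix a point $p\in N^\circ$, normalise $\nu(p)=0$ and write $D_R=D_R(p)$.

\begin{Th}\label{growth}
There is a universal constant $c>0$ such that, for all $R\geq\diam(T\cdot p)$,
\[\vol D_R\ \geq\ c\,R^4\sup_{x\in D_R}\vol(T\cdot x).\]
In particular the volume growth is at least quartic. If $\liminf_{R\to\infty}R^{-4}\vol D_R<\infty$ then the action has bounded orbits.
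\end{Th}
\begin{proof}
Let $b$ be the inner product given by Proposition \ref{comparison} for the ball $D_{3R}$. We work in a $b$-orthonormal basis of $\ft$, and let $\tau$ be the volume of $T$ with respect to $b$. The idea is to apply the Sobolev inequality of $\R^4$ to a function which counts the preimages of $\nu$.

Let $\chi$ be a function of the distance to $T\cdot p$, with values in $[0,1]$, which is equal to $1$ up to distance $R$, vanishes beyond distance $2R$ and satisfies $|\nabla\chi|\leq1/R$. It is invariant, it equals $1$ on $D_R$ and it vanishes outside $D_{3R}$. For $y\in\R^4$ put
\[n(y)=\sum_{q\in N/T,\ \nu(q)=y}\chi(q).\]
Since $\nu$ is a local homeomorphism on $N/T$, the function $n$ is bounded and has compact support. It is locally Lipschitz away from finitely many segments, namely the images of the singular orbits in the support of $\chi$. Off these segments Theorem \ref{local} gives
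\[|\nabla n|(y)\leq\sum_{\nu(q)=y}|\nabla\chi|\,\|\adj V\|^{1/2}(q),\]
where the norm is the operator norm. We have $\adj V=B/\det B$, and $\|B\|\leq C$ on $D_{3R}$. So (\ref{gram}) yields
\[\int_{\R^4}|\nabla n|\leq\frac1\tau\int_N|\nabla\chi|\,\|B\|^{1/2}(\det B)^{1/2}\,d\vol_g\leq\frac{CA}{R},\qquad\text{where }A=\frac{\vol D_R}{\tau}.\]
Segments are removable for bounded Sobolev functions on $\R^4$, so $n\in W^{1,1}(\R^4)$.

On the other hand $n\geq1$ on $\nu(D_R)$, and there $n$ is at least the number of orbits in the fibre which meet $D_R$. By (\ref{gram}), Jensen's inequality and (\ref{bmo}),
\[\int_{\R^4}n^{4/3}\geq\int_{\nu(D_R)}n\geq\frac1\tau\int_{D_R}\det B\ d\vol_g\geq cA.\]
The Sobolev inequality $\|n\|_{4/3}\leq C\|\nabla n\|_1$ now gives $A^{3/4}\leq CA/R$, that is
\begin{equation}\label{tau}
\vol D_R\geq cR^4\tau.
\end{equation}
For $x\in D_R$ we have $\vol(T\cdot x)=\tau(\det B(x))^{1/2}\leq C\tau$. This proves the inequality.

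Finally suppose that $R_k^{-4}\vol D_{R_k}$ is bounded for some sequence $R_k\to\infty$, and let $b_k$ be the corresponding inner products. Their determinants, in a fixed basis, are bounded by (\ref{tau}). They also satisfy $b_k\geq C^{-1}B(p)$. Hence the $b_k$ are bounded, and so is $B$ by (\ref{bmo}).
\end{proof}

\section{Manifolds of quartic volume growth}

Let $\Gamma=\nu(N\setminus N^\circ)$. Let $\Lm_\Gamma\subset\Lm$ be the subgroup generated by the lattices of all the stabilisers, let $W\subset\ft$ be its real span, and put $r=\dim W$.

\begin{Th}\label{main}
A complete toric $Spin(7)$-manifold $N$ satisfies $\liminf R^{-4}\vol D_R<\infty$ if and only if it has bounded orbits. In that case $B_\infty(X,X)=\sup_N|X|^2$ defines an inner product on $\ft$, and the following hold.
\begin{enumerate}
\item $\nu$ induces a homeomorphism $N/T\to\R^4$.
\item Every tangent cone at infinity is the Euclidean space $\R^4$, and
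\[\lim_{R\to\infty}R^{-4}\vol D_R=\omega_4\vol(T,B_\infty).\]
\item $\pi_1(N)=\Lm/\Lm_\Gamma$, so that $b_1(N)=4-r$. If $\Gamma$ has finitely many edges and vertices, say $e$ and $v$, then $\pi_2(N)$ has rank $e-v-r$.
\item Every $X\in\ft$ which is $B_\infty$-orthogonal to $W$ is parallel.
\item $\Hol^0(g)$ is $Spin(7)$, $G_2$, $SU(3)$, $SU(2)$ or trivial according as $b_1(N)=0,1,2,3$ or $4$.
\item For each $\delta>0$ we have $|\mathrm{Rm}|=o(|\nu|^{-2})$ as $\nu\to\infty$ in the region $\dist(\nu,\Gamma)\geq\delta|\nu|$.
\end{enumerate}
\end{Th}

In view of Theorem \ref{growth} it suffices to assume that the orbits are bounded and prove (1)--(6). We make this assumption for the rest of the section.

By (\ref{basic}) each $|X|^2$ is a bounded subharmonic function. By (R3) its supremum is the limit of its averages, so $B_\infty$ is a quadratic form. It is positive definite because $B\leq B_\infty$. We work in a basis in which $B_\infty=I$. Then
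\begin{equation}\label{mean}
B\leq I\qquad\text{and}\qquad\av_{D_R}\|B-I\|\to0\ \text{ as }R\to\infty.
\end{equation}
The same holds on any covering $\hat N$ of $N$, by applying (R3) there.

By (\ref{gram}) and Lemma \ref{harm}, $\nu$ is a $1$-Lipschitz harmonic map whose differentials are orthonormal on average at large scales. So by (R4b) every tangent cone at infinity of $\hat N$ has the form $\R^4\times Y$, and the rescalings of $\nu$ converge to the first projection. The next lemma will be used twice, first to show that $Y$ is a point for $N$ itself and then to produce parallel vector fields.

\begin{Lemma}\label{fifth}
Let $\hat N$ be a connected covering of $N$, and let $K\subset T$ be a subtorus whose action lifts to $\hat N$. Suppose that $\hat N$ has a tangent cone at infinity $\R^4\times Y$ with $Y$ not a point. Then there are points $x_i\in\hat N$, radii $r_i\to\infty$ with $|\nu(x_i)|=o(r_i)$, and $K$-invariant harmonic functions $u_i$ on $D_{r_i}(x_i)$ with uniformly bounded gradients, such that
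\begin{equation}\label{five}
\av_{D_{r_i}(x_i)}\Big(\|B-I\|+\big||\nabla u_i|^2-1\big|+\sum_a|\langle du_i,d\nu_a\rangle|\Big)\to0.
\end{equation}
\end{Lemma}
\begin{proof}
Let $y$ be the midpoint of a non-trivial minimising segment in $Y$. A tangent cone of $\R^4\times Y$ at $(0,y)$ has the form $\R^4\times Y'$, where $Y'$ contains a line. It is again a limit of rescalings of $\hat N$, so $Y'=\R\times Y''$ by (R4a). By a diagonal argument we choose $x_i$ and $r_i\to\infty$ such that
\begin{itemize}
\item $(\hat N,r_i^{-2}g,x_i)$ converges to $\R^5\times Y''$,
\item $|\nu(x_i)|=o(r_i)$ and $\nu/r_i$ converges to the first four coordinates,
\item the average of $\|B-I\|$ over $D_{r_i}(x_i)$ tends to zero.
\end{itemize}
The last condition can be arranged by (\ref{mean}) and volume doubling, provided that the ratio of $r_i$ to the radii defining the original tangent cone tends to zero slowly enough.

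We now work in the rescaled metrics. By (R4c) there are almost orthonormal harmonic maps $h_i:D_8(x_i)\to\R^5$ converging to the projection. Their gradients are uniformly bounded on $D_4(x_i)$ by (R1). The diameters of the $K$-orbits tend to zero. Hence the $K$-average $\bar h^5_i$ of the last component is defined and harmonic on $D_6(x_i)$ for large $i$, and $\bar h_i^5-h_i^5\to0$ uniformly. Likewise the first four components of $h_i$ differ from $\nu/r_i$ by harmonic functions which tend to zero uniformly. By (R1) the gradients of all these differences tend to zero on $D_1(x_i)$. We take $u_i=r_i\bar h_i^5$.
\end{proof}

\subsection{The multi-moment map}
We prove (1) and (2). Suppose that some tangent cone at infinity of $N$ has $Y$ not a point, and apply Lemma \ref{fifth} with $\hat N=N$ and $K=T$. The forms $du_i$ are then horizontal. Where $B$ is close to $I$, the $d\nu_a$ are an almost orthonormal basis of the horizontal $1$-forms, and so
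\[|du_i|^2\leq2\sum_a\langle du_i,d\nu_a\rangle^2.\]
The remaining points have relative measure tending to zero. As the gradients are bounded, the average of $|du_i|^2$ tends to zero. This contradicts (\ref{five}).

Hence every tangent cone at infinity is $\R^4$, and the rescalings of $\nu$ converge to an isometry onto it. Equivalently,
\begin{equation}\label{gh}
d(x,y)=|\nu(x)-\nu(y)|+o(R)\qquad\text{uniformly for }x,y\in D_R.
\end{equation}
In particular $\nu$ is proper. A proper local homeomorphism from the connected space $N/T$ to $\R^4$ is a covering map, and therefore a homeomorphism. This proves (1).

Let $\tau=\vol(T,B_\infty)$. By (1) and (\ref{gram}), the integral of $\det B$ over the preimage of a Euclidean ball of radius $R$ is $\tau\omega_4R^4$. By (\ref{gh}) this preimage lies between $D_R$ and $D_{R+o(R)}$. Since $\det B\to1$ on average, (2) follows.

\subsection{The topology}
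We prove (3). By (1) and Theorem \ref{local}, $\Gamma$ is a closed, locally finite graph with straight edges, and $N^\circ$ is a principal $T$-bundle over $\R^4\setminus\Gamma$. The base is simply connected by general position. The inclusion $N^\circ\subset N$ induces isomorphisms on $\pi_1$ and $\pi_2$, since the complement has codimension at least four. So there is an exact sequence
\[0\to\pi_2(N)\to H_2(\R^4\setminus\Gamma)\to\Lm\to\pi_1(N)\to1.\]
By Alexander duality $H_2(\R^4\setminus\Gamma)\cong H^1_c(\Gamma)$, and this group is generated by the spheres linking the edges. Over such a sphere the circle stabiliser of the edge acts as in the Hopf fibration. Thus the sphere is mapped to a generator of the lattice of that stabiliser. At a vertex these generators span the lattice of the two-dimensional stabiliser \cite[Section 4]{MS}. Hence the image in $\Lm$ is $\Lm_\Gamma$, and $\pi_1(N)=\Lm/\Lm_\Gamma$.

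The balancing condition at the vertices shows that $\Gamma$ has no compact component. If $\Gamma$ is finite then $H_c^1(\Gamma)$ therefore has rank $e-v$, where unbounded edges and complete lines are counted as edges. This gives the rank of $\pi_2(N)$.

\subsection{Parallel Killing fields}
We prove (4). Let $\lambda:\Lm\to\Z$ be a surjective homomorphism which vanishes on $\Lm_\Gamma$. By (3) it defines an infinite cyclic covering $\hat N\to N$. Let $K\subset T$ be the three-dimensional subtorus with lattice $\ker\lambda$. Its action lifts to $\hat N$. Let $Z\in\ft$ be a $B_\infty$-unit vector orthogonal to the Lie algebra of $K$. As $\lambda$ varies these vectors span $W^\perp$, so it suffices to prove that $Z$ is parallel.

Let $\hat p$ be a lift of $p$. Every deck translate of $\hat p$ lies within bounded distance of the flow line of $Z$ through $\hat p$. This flow line is therefore unbounded, and $\nu$ vanishes on it. It follows that the factor $Y$ in a tangent cone at infinity of $\hat N$ is not a point. So Lemma \ref{fifth} applies.

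Since $u_i$ is $K$-invariant,
\[|du_i|^2=V_{ZZ}\,(Zu_i)^2+|du_i^{\mathrm{hor}}|^2\]
in a $B_\infty$-orthonormal basis consisting of $Z$ and three vectors tangent to $K$. As in the proof of (1), the last term tends to zero on average. Thus (\ref{five}) shows that $|Zu_i|\to1$ on average over $D_{r_i}(x_i)$.

We now make this pointwise. The functions $Zu_i$ are uniformly bounded, and they are harmonic because $Z$ is Killing. By (R1) their gradients are at most $C/r_i$ on $D_{r_i/2}(x_i)$. Together with volume comparison this gives
\[|Zu_i|\to1\quad\text{uniformly on }D_{r_i/4}(x_i).\]
By Bochner's formula $\max(|\nabla u_i|^2-1,0)$ is subharmonic, and its average tends to zero. So $|\nabla u_i|\leq1+o(1)$ on the same ball by (R1). Combining the two estimates,
\[|Z|\geq1-o(1)\quad\text{on }D_{r_i/4}(x_i).\]

Since $|\nu(x_i)|=o(r_i)$, (\ref{gh}) shows that the image of $x_i$ in $N$ is at distance $o(r_i)$ from $p$. For large $i$ the ball $D_{r_i/4}(x_i)$ therefore contains a lift of $p$, and we conclude that $|Z|(p)\geq1$. So the subharmonic function $|Z|^2\leq1$ attains its supremum and is constant. By (\ref{basic}), $\nabla Z=0$.

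\subsection{The holonomy group}
We prove (5), working on the universal cover of $N$. We first observe that every parallel tensor $\sigma$ is invariant under $\ft$. Indeed $\mathcal L_X\sigma$ is parallel and satisfies $|\mathcal L_X\sigma|\leq C|\nabla X||\sigma|$. Integrating $\Delta|X|^2=2|\nabla X|^2$ against a cut-off function gives $\av_{D_R}|\nabla X|^2\leq CR^{-2}$. Hence $\inf|\nabla X|=0$, and so $\mathcal L_X\sigma=0$.

Let $U$ be a parallel vector field. It commutes with $\ft$, so the functions $g(U,X)$ and $\Phi(X,X',X'',U)$ are constant for all $X,X',X''\in\ft$. Evaluating at a point of $N^\circ$ shows that these constants determine $U$. They are zero when $X$ vanishes somewhere, and hence whenever $X\in W$. So the space of parallel vector fields injects into
\[(\ft/W)^*\oplus\Lm^3(\ft/W)^*.\]
On the other hand it has dimension at least $4-r$ by (4).

For $r=2,3,4$ there are thus exactly $4-r$ independent parallel vector fields, and for $r=1$ there are three or four. By (\ref{list}), the holonomy is $SU(2)$, $SU(3)$ or $G_2$ for $r=1,2,3$ respectively. For $r=0$ all elements of $\ft$ are parallel, hence so are the $d\nu_a$, and $g$ is flat.

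Suppose that $r=4$. By (\ref{list}) it remains to show that a parallel section $\sigma$ of $\Lm^2_7$ is zero. It is closed and invariant, so the functions $\sigma(X,X')$ are constant. They vanish because $W=\ft$.

Choose a point $x$ with circle stabiliser, generated by $X$. The endomorphism $(\nabla X)_x\in\mathfrak{spin}(7)$ is non-zero, it annihilates $\sigma_x$, and it kills the three-dimensional tangent space $E$ of the orbit. The subalgebra of $\mathfrak{spin}(7)$ which kills $E$ is a copy of $\mathfrak{su}(2)$. It acts trivially on the Cayley plane $\Pi$ containing $E$, and $\Lm^2_7=\R^3\oplus\C^2$ as a representation of it. Thus $\sigma_x$ lies in the trivial summand $\R^3$. Restriction maps this summand isomorphically onto the self-dual $2$-forms of $\Pi$. A non-zero self-dual form is non-degenerate, so it cannot vanish on the hyperplane $E\subset\Pi$. Since $\sigma_x|_E=0$, we get $\sigma=0$.

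\subsection{Curvature decay}
We prove (6). We may assume that $\delta\leq1$. Let $x$ lie in the given region and put $\rho=\delta|\nu(x)|/2$. The Euclidean ball $\Omega$ of radius $2\rho$ about $\nu(x)$ is disjoint from $\Gamma$. So by (1) the universal cover of $\nu^{-1}(\Omega)$ is diffeomorphic to $\Omega\times\ft$. Let $\tilde D$ be the geodesic ball of radius $\rho$ in this cover about a lift of $x$. It has compact closure, because $\nu$ is $1$-Lipschitz.

Let $y\in\Omega$, and suppose that the orbit over $y$ is at distance $d(y)<\rho$ from $x$. Lift a shortest geodesic from $x$ to this orbit to a curve $\gamma:[0,1]\to\Omega\times\ft$. It is horizontal. For $X\in\ft$ the curve $s\mapsto\exp(sX)\gamma(s)$ has length at most $(d(y)^2+B_\infty(X,X))^{1/2}$, since $B\leq B_\infty$. Hence $\tilde D$ meets the fibre over $y$ in a set of Haar measure at least $\omega_4(\rho^2-d(y)^2)^2$.

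We have $\det V\geq1$, and $d(y)\leq|y-\nu(x)|+o(\rho)$ by (\ref{gh}). So (\ref{gram}) gives
\[\vol\tilde D\geq\int_{\{d(y)<\rho\}}\omega_4\big(\rho^2-d(y)^2\big)^2\,d^4y\geq(1-o(1))\,\omega_8\rho^8.\]
By (R5), $|\mathrm{Rm}|(x)=o(\rho^{-2})$. This completes the proof of Theorem \ref{main}. \qed

\section{Applications and examples}

Our first application needs no hypothesis on the growth of the volume or of the orbits.

\begin{Th}\label{bernstein}
Let $N$ be a complete toric $Spin(7)$-manifold in which the principal orbits are $\pi_1$-injective. Then $N$ is flat and the Killing fields of $\ft$ are parallel.
\end{Th}
\begin{proof}
We use the counting argument of Milnor and Anderson \cite{Milnor, And2}. Let $\tilde p$ be a lift of $p$ to the universal cover. An element $X\in\Lm\subset\pi_1(N)$ moves $\tilde p$ by at most $|X|(p)$. So for large $R$ at least $c'R^4$ deck transformations move $\tilde p$ by at most $R$, where $c'>0$ is independent of $R$.

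The intersection of $D_R(\tilde p)$ with the Dirichlet domain of $\tilde p$ has volume $\vol D_R(p)$. Its translates by these deck transformations have disjoint interiors and lie in $D_{2R}(\tilde p)$. Hence
\[c'R^4\vol D_R(p)\leq\omega_8(2R)^8,\]
and the volume growth is quartic. Thus Theorem \ref{main} applies. Part (3) gives $\Lm_\Gamma=0$, and parts (4) and (5) give the result.
\end{proof}

By \cite[Section 3]{MS}, the metric in Theorem \ref{local} is torsion free exactly when $d\theta$ is given by a certain expression in $V$ and its first derivatives, and $V$ solves a divergence free condition together with a quasilinear elliptic system. A solution on $\R^4$ defines a toric structure on $T^4\times\R^4$, whose orbits are $\pi_1$-injective.

\begin{Cor}
A positive definite solution $V$ of the toric $Spin(7)$ equations on $\R^4$ is constant if its metric is complete. This is the case in particular if $V\geq\epsilon I$ for some $\epsilon>0$.
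\end{Cor}

A toric $G_2$-manifold $(M^7,\vp)$ has an effective $T^3$-action with multi-moment maps for both $\vp$ and $*_\vp\vp$. Together these define a map $M\to\R^4$, and $\vp$ vanishes on the orbits \cite{MSG2}. The product $S^1\times M$ with $\Phi=dt\w\vp+*_\vp\vp$ is then a toric $Spin(7)$-manifold with the same orbit space and the same multi-moment map. So our results give the following.

\begin{Cor}
A complete toric $G_2$-manifold $M$ has at least quartic volume growth, with equality if and only if its orbits are bounded. In that case:
\begin{enumerate}
\item the multi-moment map induces a homeomorphism $M/T^3\to\R^4$,
\item every tangent cone at infinity is $\R^4$,
\item the restricted holonomy group is $G_2$, $SU(3)$, $SU(2)$ or trivial according as $b_1(M)=0,1,2$ or $3$.
\end{enumerate}
Whatever the volume growth, $M$ is flat if its principal orbits are $\pi_1$-injective.
\end{Cor}

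\noindent\textbf{Example.} Let $X^4$ be a multi-Taub-NUT space, possibly with infinitely many centres. Then $X\times\R\times T^3$ is toric with bounded orbits. Its graph is a union of parallel lines and $r=1$. So quartic growth is attained, and the topological type in Theorem \ref{main} can be infinite. The curvature does not decay along the lines, which shows that a neighbourhood of $\Gamma$ has to be excluded in (6).

\medskip
\noindent\textbf{Example.} Li \cite{YLi} constructed Calabi-Yau metrics on $\C^3$ with $T^2$-symmetry and quartic volume growth. Their products with a flat $2$-torus fall under Theorem \ref{main}. The graph has one vertex and three edges, and $r=2$. Part (3) gives $\pi_1=\Z^2$ and $\mathrm{rank}\,\pi_2=3-1-2=0$, as it should.

\medskip
\noindent\textbf{Example.} The inequality of Theorem \ref{growth} also has the correct order when the orbits are unbounded. For the product of the Eguchi-Hanson space with $\R\times T^3$, the orbit volume grows like $R$ and $\vol D_R$ grows like $R^5$. For the product of a circle with the Bryant-Salamon $G_2$-manifold $S^3\times\R^4$, the two rates are $R^3$ and $R^7$.

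\begin{Rem}
Boundedness of the orbits is used in section $5$ to make the $d\nu_a$ orthonormal on average at large scales. In general Proposition \ref{comparison} only shows that, after a linear change of coordinates depending on the scale, they are bounded, and non-degenerate on most of the ball. This suffices for Theorems \ref{growth} and \ref{bernstein}, but we have not been able to deduce from it that $\nu$ is proper.
\end{Rem}

\end{document}
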